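\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsrefs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newtheorem{step}{Step}[section]
\renewcommand{\thestep}{\Roman{step}}

\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
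\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Geometrically irreducible algebras]{Birkhoff varieties and the classification of geometrically irreducible algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite-dimensional algebras whose module varieties have irreducible connected components. This proves a conjecture of Bobi\'nski and Schr\"oer. We show that these varieties, in particular the Birkhoff varieties, are unibranch, and we list the algebras for which all of them have a dense orbit.
\end{abstract}

\maketitle


\section{Introduction and main results}


\subsection{Introduction}
Let $K$ be an algebraically closed field of any characteristic and $\Lambda := K[X]/(X^m)$. The problem of classifying embeddings of $\Lambda$-modules is a variant of a question of Birkhoff~\cite{Birkhoff}, and it is wild for $m \geq 7$ (see~\cite{RS}). The generic behaviour is much simpler. The homomorphisms from $d_1$-dimensional to $d_0$-dimensional $\Lambda$-modules are parameterized by the \emph{Birkhoff variety}
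\[
\cX_m (d_0, d_1) := \{ (M_0, M_1, h) \mid M_0^m = 0, \ M_1^m = 0, \ M_0 h = h M_1 \},
\]
where $M_0$, $M_1$ and $h$ are matrices of sizes $d_0 \times d_0$, $d_1 \times d_1$ and $d_0 \times d_1$. Bobi\'nski~\cite{B} proved that this variety is irreducible and has a dense orbit.

This is an instance of a general problem. A finite-dimensional algebra is \emph{geometrically irreducible} if all connected components of its module varieties are irreducible. For $m \geq 2$ and $p \geq 1$, let $A(m,p)$ be the algebra given by an arrow $\alpha \colon 1 \to 0$, loops $\vep_0$ and $\vep_1$, and the relations $\vep_0^m$, $\vep_1^m$ and $\sum_{l=0}^p \vep_0^{p-l} \alpha \vep_1^l$. The irreducibility of the Birkhoff varieties means that $A(m,1)$ is geometrically irreducible. Bobi\'nski and Zwara~\cite{BZ} deduced from it that so is $A(m,m-1)$.

Bobi\'nski and Schr\"oer~\cites{BS1, BS2} conjectured that every geometrically irreducible algebra is glued from algebras with at most two simple modules. They confirmed this for quivers without loops~\cite{BS1} and for quivers without shortcuts~\cite{BS2}*{Theorem~1.2}. Here a shortcut is an arrow, not a loop, which is parallel to a longer path containing no loops. The algebras with two simple modules are classified in~\cites{BS2, B, BZ}. To our knowledge the general case has remained open.

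In this paper we prove the conjecture. We also extend both assertions of Bobi\'nski's theorem. We show that the Birkhoff varieties are irreducible even analytically locally, and we find all algebras having a dense orbit for each dimension vector.

\subsection{Main results}
Let $Q$ be a finite quiver in which every oriented cycle is a power of a loop. In particular, there is at most one loop $\vep_i$ at each vertex $i$. Choose $m_i \geq 2$ if this loop exists, and put $m_i := 1$ otherwise. Let $\Sigma$ be a set of arrows, none of them a loop, such that
\begin{itemize}
\item no two arrows in $\Sigma$ have a vertex in common;
\item $m_i = m_j \geq 2$ for each $\alpha \colon j \to i$ in $\Sigma$.
\end{itemize}
For each $\alpha \colon j \to i$ in $\Sigma$ choose $p_\alpha \in \{ 1, m_i - 1 \}$. The path algebra of $Q$ bound by the relations $\vep_i^{m_i}$ and
\[
\sum_{l = 0}^{p_\alpha} \vep_i^{p_\alpha - l} \alpha \vep_j^l \qquad (\alpha \colon j \to i \text{ in } \Sigma)
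\]
will be called a \emph{matching algebra}.

An irreducible variety is \emph{unibranch} if its normalization map is bijective. Equivalently, the completions of its local rings are domains. Geometric irreducibility is a Morita invariant by~\cite{Bongartz}, so it is enough to consider bound quiver algebras. Our main result is the following.

\begin{Thm} \label{thm main}
The following are equivalent for a bound quiver algebra~$A$.
\begin{enumerate}
\item $A$ is geometrically irreducible.
\item The variety $\rep (A, \bd)$ is irreducible and unibranch for each dimension vector $\bd$.
\item $A$ is isomorphic to a matching algebra.
\end{enumerate}
\end{Thm}

Following~\cite{BS2}, an algebra is a \emph{gluing} of $KQ'/I'$ and $KQ''/I''$ if it is Morita equivalent to $KQ/I$, where $Q = Q' \cup Q''$, the quivers $Q'$ and $Q''$ share no arrows, and $I$ is generated by $I' \cup I''$. A connected algebra is \emph{minimal} if it is not such a gluing with both $Q'$ and $Q''$ containing an arrow. We obtain the conjecture in the form stated in~\cite{BS2}*{Subsection~1.3}.

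\begin{Cor} \label{cor conj}
A minimal geometrically irreducible algebra has at most two simple modules.
\end{Cor}

The implication (3)$\Rightarrow$(2) rests on the following strengthening of~\cite{B}*{Theorem~1.1}. Its proof is independent of~\cite{B}.

\begin{Thm} \label{thm unibranch}
The variety $\cX_m (d_0, d_1)$ is irreducible and unibranch for all $m \geq 1$ and $d_0, d_1 \geq 0$.
\end{Thm}

We do not know whether these varieties are normal.

The last result concerns dense orbits. It describes the geometrically irreducible algebras with the dense orbit property of Chindris, Kinser and Weyman~\cite{CKW}.

\begin{Thm} \label{thm dense}
Let $A$ be a connected bound quiver algebra. Then $\rep (A, \bd)$ has a dense orbit for each $\bd$ if and only if $A$ is isomorphic to one of the following algebras.
\begin{enumerate}
\item The path algebra of a Dynkin quiver.
\item A matching algebra whose quiver, with the loops removed, is an arbitrarily oriented line with consecutive vertices $1, \ldots, n$, and for which $(m_1, \ldots, m_n)$ is one of
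\[
(m), \quad (m, m), \quad (2, 1, \ldots, 1), \quad (2, 2, 1), \quad (2, 2, 1, 1), \quad (3, 1),
\]
with $m \geq 2$. If two vertices carry loops, then the arrow $\alpha$ joining them belongs to $\Sigma$ and $p_\alpha = 1$.
\end{enumerate}
\end{Thm}

These are special cases of the algebras of Dynkin type introduced by Geiss, Leclerc and Schr\"oer~\cite{GLS}. The case $(m,m)$ is the dense orbit theorem of~\cite{B}, where the generic module is also described explicitly.

\subsection{Notation}
Modules are finite-dimensional left modules, and varieties carry their reduced structure. If $A$ is a bound quiver algebra, then $e_i$ is the idempotent of the vertex $i$ and $A_i := e_i A e_i$. An arrow $j \to i$ lies in $e_i A e_j$. We write $\langle -, - \rangle$ and $| \cdot |$ for the standard scalar product and norm on sequences of integers, and $\be_i$ for the $i$-th unit vector.


\section{Preliminary observations}


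\subsection{Varieties of representations}
For a bound quiver algebra $A$ and a dimension vector $\bd = (d_i)$, let $\rep (A, \bd)$ be the variety of $A$-module structures on $\bigoplus_i K^{d_i}$ in which each $e_i$ acts as the projection onto $K^{d_i}$. The orbits of $\GL (\bd) := \prod_i \GL_{d_i} (K)$ in it are the isomorphism classes of modules. The orbit of a projective module is open. By~\cite{Bongartz}, $A$ is geometrically irreducible if and only if all the varieties $\rep (A, \bd)$ are irreducible.

For a set $E$ of vertices put $A^E := A / A (1 - \sum_{i \in E} e_i) A$.

\begin{Lem} \label{lem inherit}
If $A$ is geometrically irreducible, then so are
\begin{enumerate}
\item the algebras $A^{\mathrm{op}}$ and $A^E$;
\item each subalgebra $C$ which contains all $e_i$ and satisfies $A = C \oplus C'$ for an ideal $C'$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $A^{\mathrm{op}}$ we transpose the matrices. For $A^E$ we take dimension vectors supported on $E$. In~(2) the restriction map $\rep (A, \bd) \to \rep (C, \bd)$ is onto.
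\end{proof}

\subsection{Modules over truncated polynomial algebras}
Let $\Lambda := K[X]/(X^m)$. Free $\Lambda$-modules are injective. The variety $\rep (\Lambda, d) = \cX_m (d, 0)$ has a dense orbit, and the modules in this orbit have at most one non-free indecomposable summand~\cite{Gerstenhaber}. The next fact is needed only for Theorem~\ref{thm dense}.

\begin{Lem} \label{lem mono}
Let $R$ and $U$ be $\Lambda$-modules. If $R$ has at most one non-free indecomposable summand, then $\Aut_\Lambda (U)$ has finitely many orbits on the set of monomorphisms $\varphi \colon R \to U$.
\end{Lem}

\begin{proof}
Write $R = F \oplus \Lambda z$ with $F$ free. All monomorphisms $F \to U$ split, hence they form a single orbit. So we may assume that $U = F \oplus U'$ and that $\varphi |_F$ is the inclusion. Write $\varphi (z) = (f, u)$. The map $\Lambda z \to U'$, $z \mapsto u$, is a monomorphism and $F$ is injective. Thus there is $\psi \colon U' \to F$ with $\psi (u) = f$, and we may use $\psi$ to achieve $f = 0$. Finally, decompose $U'$ into cyclic modules. Multiplying each summand by a unit, we make each coordinate of $u$ a power of $X$. This leaves finitely many possibilities.
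\end{proof}

\subsection{The bimodules of a geometrically irreducible algebra} \label{sub bimodules}
An $A$-module $M$ is \emph{locally free} if $e_i M$ is a free $A_i$-module for each $i$. We use two results of Bobi\'nski and Schr\"oer.

\begin{Prop}[\cite{BS1}*{Lemmas~3.2, 3.4 and~4.1}] \label{prop known}
Let $A = KQ/I$ be geometrically irreducible. Then every oriented cycle in $Q$ is a power of a loop, and the projective and the injective $A$-modules are locally free.
\end{Prop}

\begin{Thm}[\cite{BS2}*{Theorem~1.1}] \label{thm two}
A geometrically irreducible algebra with exactly two simple modules is Morita equivalent to a matching algebra.
\end{Thm}

Let $A$ be a geometrically irreducible bound quiver algebra. By Proposition~\ref{prop known}, $A_i \cong K[X]/(X^{m_i})$ for some $m_i \geq 1$, and we may number the vertices $1, \ldots, n$ so that $e_i A e_j = 0$ for $i > j$. Put
\[
S := \bigoplus_i A_i, \qquad J := \bigoplus_{i < j} e_i A e_j, \qquad B := J / J^2, \qquad B_{ij} := e_i B e_j.
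\]
Then $S$ is a subalgebra, $J$ is a nilpotent ideal, and $A = S \oplus J$. For $i, j \in E$, the algebra $A_i$ and the bimodule $B_{ij}$ do not change when we pass from $A$ to $A^E$. In particular, $B_{ij} = e_i A^{\{i, j\}} e_j$ for $i < j$. Hence $B_{ij}$ is free both as a left $A_i$-module and as a right $A_j$-module, by Proposition~\ref{prop known}.

We call an $A_i$-$A_j$-bimodule \emph{free} if it is free over $A_i \otimes_K A_j^{\mathrm{op}}$. This algebra is local and selfinjective, so the free, the projective and the injective bimodules coincide. We have $(A_i \otimes_K A_j) \otimes_{A_j} Y \cong A_i \otimes_K Y$. From this and the symmetric formula we get:
\begin{equation} \label{eq tensor}
\parbox{0.85\textwidth}{the tensor product, in either order, of a free bimodule and a bimodule which is free on each side is a free bimodule.}
\end{equation}

We call a pair $i < j$ \emph{special} if $B_{ij}$ is not a free bimodule. Morita equivalent basic algebras are isomorphic, and any two complete sets of primitive orthogonal idempotents are conjugate. Thus Theorem~\ref{thm two}, applied to $A^{\{i, j\}}$, gives the following.

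\begin{Lem} \label{lem special}
Let $i < j$ be a special pair. Then $m_i = m_j \geq 2$ and $B_{ij} = \Gamma \oplus F$, where $F$ is a free bimodule and $\Gamma$ is generated by one element $\alpha$ subject to the single relation $\sum_{l = 0}^p \vep_i^{p - l} \alpha \vep_j^l = 0$. Here $p \in \{ 1, m_i - 1 \}$, and $\vep_i$ and $\vep_j$ are suitable generators of $\rad A_i$ and $\rad A_j$. In particular,
\[
\Gamma / (\rad A_i) \Gamma \cong A_j / \rad^p A_j \qquad \text{and} \qquad \Gamma / \Gamma (\rad A_j) \cong A_i / \rad^p A_i,
\]
both modules being generated by the class of $\alpha$.
\end{Lem}


\section{Proof of Theorem~\ref{thm unibranch}}


We adapt the classical resolution of a nilpotent orbit closure by flags. The resulting variety is singular in general, but we show that it is normal and that it maps onto $\cX_m (d_0, d_1)$ with connected fibres.

\subsection{Adapted flags}
Transposition gives $\cX_m (d_0, d_1) \cong \cX_m (d_1, d_0)$, so we assume $d_0 \geq d_1$. We put $V_k := K^{d_k}$ for $k = 0, 1$.

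Call a sequence of integers \emph{balanced} if any two of its entries differ by at most $1$. Let $a, b \in \bbN^m$ be the weakly decreasing balanced sequences with sums $d_0$ and $d_1$. Then $\delta := a - b$ is balanced and nonnegative. We permute the entries of $a$ and $b$ simultaneously so that
\[
0 \leq \delta_1 \leq \delta_2 \leq \cdots \leq \delta_m.
\]
By a \emph{flag} we mean a pair of chains of subspaces
\[
0 = F_0^k \subseteq F_1^k \subseteq \cdots \subseteq F_m^k = V_k \qquad (k = 0, 1)
\]
with $\dim F_l^0 / F_{l - 1}^0 = a_l$ and $\dim F_l^1 / F_{l - 1}^1 = b_l$. It is \emph{adapted} to $M = (M_0, M_1, h)$ if $M_k F_l^k \subseteq F_{l - 1}^k$ and $h F_l^1 \subseteq F_l^0$ for all $k$ and $l$.

\begin{Lem} \label{lem fibres}
For each $M \in \cX_m (d_0, d_1)$, the projective variety of flags adapted to $M$ is nonempty and connected.
\end{Lem}

\begin{proof}
We use induction on $m$, the case $m = 1$ being trivial. Let $\cW$ be the variety of pairs of subspaces $W_k \subseteq V_k$, of codimensions $a_m$ and $b_m$, such that
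\[
\im M_k \subseteq W_k \subseteq \Ker M_k^{m - 1} \qquad \text{and} \qquad h W_1 \subseteq W_0.
\]
Sending an adapted flag to $(F_{m - 1}^0, F_{m - 1}^1)$ defines a proper map to $\cW$. Its fibres are nonempty and connected by induction, since subsequences of balanced sequences are balanced. So it suffices to show that $\cW$ is nonempty and connected.

View $V_k$ as a $\Lambda$-module via $M_k$. Suppose it has $t_k$ indecomposable summands, $f_k$ of which are free. Then $H_k := \Ker M_k^{m - 1} / \im M_k$ has dimension $t_k - f_k$. Let $\ov{h} \colon H_1 \to H_0$ be the induced map and $r$ its rank. We identify $\cW$ with the variety of pairs of subspaces $U_k \subseteq H_k$ such that
\[
\dim U_0 = n_0 := t_0 - a_m, \qquad \dim U_1 = n_1 := t_1 - b_m, \qquad \ov{h} U_1 \subseteq U_0.
\]
Since $m f_k \leq d_k \leq m t_k$ and $a$ and $b$ are balanced, we have $0 \leq n_k \leq \dim H_k$. The subspaces $U_1$ which occur are those with $\dim (U_1 \cap \Ker \ov{h}) \geq n_1 - n_0$. They form a Schubert variety, and the fibres of $\cW$ over it are Grassmannians. Thus $\cW$ is nonempty and connected provided $\dim \Ker \ov{h} \geq n_1 - n_0$, that is, provided
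\begin{equation} \label{eq delta}
\delta_m \leq t_0 - f_1 - r.
\end{equation}

Let $\iota \colon V_1 \to L := \Lambda^{t_1}$ be an injective envelope, and let $C$ be the cokernel of $(h, \iota) \colon V_1 \to V_0 \oplus L$. The map $V_1 / X V_1 \to L / X L$ induced by $\iota$ has kernel $H_1$ and rank $f_1$. Hence the map induced by $(h, \iota)$ on the tops has rank $f_1 + r$, and $C$ is generated by $t_0 + t_1 - f_1 - r$ elements. Therefore
\[
d_0 + m t_1 - d_1 = \dim C \leq m (t_0 + t_1 - f_1 - r).
\]
Since $\delta_m \leq \lceil (d_0 - d_1) / m \rceil$, this gives~\eqref{eq delta}.
\end{proof}

\subsection{A normal complete intersection}
Fix the flag spanned by the standard bases. The letters $u$ and $v$ will denote standard basis vectors of $V_0$ and $V_1$, respectively. The \emph{level} $\ell (u)$ is the least $l$ with $u \in F_l^0$, and $\ell (v)$ is defined likewise. We write $E_{uv}$ for the map sending $v$ to $u$ and the other basis vectors to $0$.

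Let $\fp$ and $\fn$ be the spaces of linear maps $V_1 \to V_0$ which send each $F_l^1$ into $F_l^0$ and into $F_{l - 1}^0$, respectively. Define $\fp_k, \fn_k \subseteq \End_K (V_k)$ in the same way. Let $P \subseteq G := \GL (V_0) \times \GL (V_1)$ be the stabilizer of the flag. Denote by $\cZ$ the scheme-theoretic zero fibre of
\[
\mu \colon \fn_0 \times \fn_1 \times \fp \to \fn, \qquad (M_0, M_1, h) \mapsto M_0 h - h M_1.
\]
Each irreducible component of $\cZ$ has dimension at least
\[
e := \dim \fn_0 + \dim \fn_1 + \dim \fp - \dim \fn = \dim \fn_0 + \dim \fn_1 + \langle a, b \rangle.
\]

\begin{Prop} \label{prop normal}
The scheme $\cZ$ is an irreducible normal variety.
\end{Prop}

By Gaussian elimination, each $P$-orbit in $\fp$ contains a partial permutation matrix. So there are finitely many orbits. Fix such a matrix $h \in \fp$, and let $\cZ_h$ be the preimage in $\cZ$ of the orbit $P h$. It is a vector bundle over $P h$, hence irreducible.

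Call $v$ \emph{paired} if $h v \neq 0$, and call $u$ \emph{paired} if $u \in \im h$. Let $x_l$ and $y_l$ be the numbers of unpaired basis vectors of level $l$ in $V_0$ and $V_1$, respectively. Put $z := x - y - \delta$. Then $z_l$ is the number of paired $v$ of level $l$ minus the number of paired $u$ of level $l$. Hence $\sum_l z_l = 0$ and
\begin{equation} \label{eq Z}
Z_k := \sum_{l > k} z_l = \# \{ v \text{ paired} \mid \ell (h v) \leq k < \ell (v) \} \geq 0.
\end{equation}
We divide the argument into three steps.

\begin{step} \label{step dim}
We have $\dim \cZ_h = e - c (h)$, where
\[
c (h) := \tfrac{1}{2} |z|^2 + \langle x, y \rangle + \sum_{k = 1}^{m - 1} (\delta_{k + 1} - \delta_k) Z_k.
\]
\end{step}

\begin{proof}[Proof of Step~\ref{step dim}]
The stabilizer of $h$ in $P$ is open in a linear space, so $\dim P h = \dim (\fp_0 h + h \fp_1)$. Therefore $\dim \cZ_h = \dim \fn_0 + \dim \fn_1 + N$, where
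\[
N := \dim (\fp_0 h + h \fp_1) - \dim (\fn_0 h + h \fn_1).
\]
The space $\fp_0 h$ is spanned by the $E_{uv}$ with $v$ paired and $\ell (u) \leq \ell (h v)$. The space $h \fp_1$ is spanned by the $E_{uv}$ with $u = h v'$ and $\ell (v') \leq \ell (v)$. For $\fn_0 h$ and $h \fn_1$ the inequalities are strict.

The $E_{uv}$ with exactly one of $u$ and $v$ paired contribute $\langle x, a - x \rangle + \langle y, b - y \rangle$ to $N$. Now let $v$ and $u = h v'$ be paired, and put $s := \ell (h v') - \ell (h v)$ and $t := \ell (v) - \ell (v')$. Then $E_{uv}$ contributes if and only if either $s = 0$ and $t \leq 0$, or $t = 0$ and $s \geq 0$. Interchanging $v$ and $v'$ changes the signs of $s$ and $t$. So the number of contributing pairs $(v, v')$ is
\[
\tfrac{1}{2} \# \{ s = 0 \} + \tfrac{1}{2} \# \{ t = 0 \} = \tfrac{1}{2} |a - x|^2 + \tfrac{1}{2} |b - y|^2.
\]
Altogether $N = \frac{1}{2} (|a|^2 + |b|^2 - |x|^2 - |y|^2)$. Consequently,
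\[
\langle a, b \rangle - N = \tfrac{1}{2} (|x|^2 + |y|^2 - |\delta|^2) = \tfrac{1}{2} |z|^2 + \langle x, y \rangle + \langle \delta, z \rangle,
\]
and summation by parts finishes the proof.
\end{proof}

\begin{step} \label{step small}
We have $c (h) \geq 0$, with equality for exactly one orbit. If $c (h) \leq 1$, then one of the following holds:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $z = 0$, and either $y = 0$, or $y = \be_j$ for some $j$ with $\delta_j = 0$;
\item $z = \be_i - \be_j$ for some $i > j$ with $\delta_i = \delta_j$, and either $y = 0$, or $y = \be_j$ and $\delta_j = 0$.
\end{enumerate}
If $c (h) = 0$, then $z = 0$ and $y = 0$.
\end{step}

\begin{proof}[Proof of Step~\ref{step small}]
The three terms of $c (h)$ are nonnegative integers. If $z = 0$, then $c (h) = \sum_l y_l (y_l + \delta_l)$, which gives~(a). Suppose $z \neq 0$ and $c (h) \leq 1$. Then $|z|^2 = 2$ and the other two terms vanish. Thus $z = \be_i - \be_j$, with $i > j$ by~\eqref{eq Z}, and $\delta_i = \delta_j$. Moreover, $\langle x, y \rangle = 0$ implies $y_l = \max \{ - \delta_l - z_l, 0 \}$, which gives~(b).

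It follows that $c (h) = 0$ if and only if $z = 0$ and $y = 0$. By~\eqref{eq Z} this means that $h$ is injective and preserves levels. Such matrices exist, since $\delta \geq 0$, and they lie in one orbit.
\end{proof}

\begin{step} \label{step smooth}
If $c (h) \leq 1$, then the differential of $\mu$ is surjective at some point of $\cZ_h$. If $c (h) = 0$, then it is surjective at every point of $\cZ_h$.
\end{step}

\begin{proof}[Proof of Step~\ref{step smooth}]
The image of the differential at $(M_0, M_1, h)$ is
\[
D := \fn_0 h + h \fn_1 + \{ M_0 \eta - \eta M_1 \mid \eta \in \fp \}.
\]
Call $E_{uv} \in \fn$ \emph{missing} if it does not lie in $\fn_0 h + h \fn_1$.

Suppose $v$ is unpaired. By Step~\ref{step small}, $\ell (v) = j$ and $\delta_j = 0$, and so $x_l = 0 = Z_l$ for all $l < j$. Hence every $u$ of level less than $j$ is the image of a basis vector of the same level, and $E_{uv} \in h \fn_1$. It follows that if $E_{uv}$ is missing, then $v$ is paired and
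\[
\ell (h v) \leq \ell (u) < \ell (v).
\]
In case~(a) this is impossible by~\eqref{eq Z}. So nothing is missing, and $D = \fn$ for all $M_0$ and $M_1$.

Assume~(b). Then $Z_k = 1$ for $j \leq k < i$, and $Z_k = 0$ otherwise. By~\eqref{eq Z}, the paired basis vectors whose level is lowered by $h$ can be numbered $v_0, \ldots, v_{r - 1}$ so that
\[
\ell (v_s) = i_s, \qquad \ell (h v_s) = i_{s + 1}, \qquad i = i_0 > i_1 > \cdots > i_r = j.
\]
Put $u_{s + 1} := h v_s$. Since $x_i = \delta_i + 1$, we may choose an unpaired $u_0$ of level $i$. For $j \leq l \leq i$, let $L_l$ be the set of unpaired $u \neq u_0$ of level $l$. Then $\# L_l = \delta_i$ for $j < l \leq i$, and $\# L_j \leq \delta_i$.

A missing element has the form $E_{u v_s}$ with $i_{s + 1} \leq \ell (u) < i_s$. If $u = h v'$ is paired, then $\ell (v') \geq i_s$, and $Z_{\ell (u)} = 1$ forces $v' = v_s$. Thus either $u = u_{s + 1}$, or $u \in L_l$ with $i_{s + 1} \leq l < i_s$.

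Define $M_0 u_s := u_{s + 1}$ for $0 \leq s < r$, and $M_1 v_s := v_{s + 1}$ for $0 \leq s < r - 1$. For $j < l \leq i$, let $M_0$ map a subset of $L_l$ bijectively onto $L_{l - 1}$. Send all other basis vectors to $0$. Then $(M_0, M_1, h) \in \cZ$.

We show by induction on $s$ that $E_{u v_s} \in D$ whenever $\ell (u) < i_s$. We may assume that $E_{u v_s}$ is missing. Then $u = M_0 u'$ for a basis vector $u'$ with $\ell (u') \leq i_s$. For $\eta := E_{u' v_s} \in \fp$ we get
\[
M_0 \eta - \eta M_1 = E_{u v_s} - E_{u' v_{s - 1}},
\]
where the last term is absent if $s = 0$. That term lies in $D$ by induction, because $\ell (u') < i_{s - 1}$. Hence $D = \fn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop normal}]
By Steps~\ref{step dim} and~\ref{step small}, $\cZ$ is a finite union of irreducible sets of dimension at most $e$, exactly one of which has dimension $e$. So $\cZ$ is irreducible and a complete intersection. By Step~\ref{step smooth}, its singular locus has codimension at least $2$. Serre's criterion shows that $\cZ$ is reduced and normal.
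\end{proof}

\subsection{Proof of Theorem~\ref{thm unibranch}}
The pairs consisting of a point of $\cX_m (d_0, d_1)$ and a flag adapted to it form the variety $G \times^P \cZ$. This variety is irreducible and normal by Proposition~\ref{prop normal}. The projection $\pi \colon G \times^P \cZ \to \cX_m (d_0, d_1)$ is projective. By Lemma~\ref{lem fibres} it is surjective and has connected fibres. In particular, $\cX_m (d_0, d_1)$ is irreducible.

Let $\nu$ be the normalization map of $\cX_m (d_0, d_1)$. Then $\pi = \nu \pi'$, where $\pi'$ is proper and dominant, hence surjective. So each fibre of $\nu$ is finite and connected, that is, a single point. \qed


\section{Proof of Theorem~\ref{thm main}}


The implication (2)$\Rightarrow$(1) is clear. We prove the two remaining ones.

\subsection{The varieties of a matching algebra}
We show (3)$\Rightarrow$(2). The normalization of a product of irreducible varieties is the product of their normalizations. Hence a product of nonempty varieties is irreducible and unibranch if and only if each factor is.

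Let $A$ be a matching algebra. The arrows in $\Sigma$ have no common vertices, so $\rep (A, \bd)$ is a product of an affine space, of varieties $\cX_m (d, 0)$, and of varieties of representations of the algebras $A (m, 1)$ and $A (m, m - 1)$. Changing the sign of one loop gives $\rep (A (m, 1), (d_0, d_1)) \cong \cX_m (d_0, d_1)$. By Theorem~\ref{thm unibranch}, it remains to treat $\cE := \rep (A (m, m - 1), (d_0, d_1))$.

Here we follow the idea of~\cite{BZ}. The variety $\cE$ consists of the block matrices $T = \left[ \begin{smallmatrix} T_0 & T_{01} \\ 0 & T_1 \end{smallmatrix} \right]$ with $T^m = 0$. Let $\cH$ be the variety of $((d_0 + d_1) \times d_0)$-matrices $h = \left[ \begin{smallmatrix} h' \\ h'' \end{smallmatrix} \right]$ with $h' \in \GL_{d_0} (K)$, and put $g_h := \left[ \begin{smallmatrix} h' & 0 \\ h'' & 1 \end{smallmatrix} \right]$. The map $(h, T) \mapsto (g_h T g_h^{-1}, T_0, h)$ is an isomorphism from $\cH \times \cE$ onto the open subset of $\cX_m (d_0 + d_1, d_0)$ given by $h \in \cH$. Therefore $\cE$ is irreducible and unibranch.

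\subsection{The structure of a geometrically irreducible algebra}
We show (1)$\Rightarrow$(3). Let $A$ be geometrically irreducible. We keep the notation of Subsection~\ref{sub bimodules} and proceed in four steps. The first one is inspired by the comparison of orbits in~\cite{BS1}*{Proposition~5.4}, which deals with linear quivers.

\begin{step} \label{step proj}
The left $A$-module $J$ is projective. Moreover, the multiplication induces isomorphisms $B^{\otimes_S k} \cong J^k / J^{k + 1}$ for all $k \geq 1$.
\end{step}

\begin{proof}[Proof of Step~\ref{step proj}]
We prove the first claim by induction on $n$. It is trivial for $n = 1$. Put $e' := 1 - e_n$. Since $e_n A e' = 0$, we may identify $A' := e' A e'$ with $A^{\{ 1, \ldots, n - 1 \}}$, and projective $A'$-modules are projective over $A$. By induction, $J e_j$ is projective for $j < n$. It remains to deal with $Y := J e_n = e' A e_n$, which is a locally free $A'$-module by Proposition~\ref{prop known}.

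The submodules $\bigoplus_{i \leq k} e_i Y$ form a filtration of $Y$, whose factors are direct sums of the modules $A e_k / J e_k$ with $k < n$. These have projective dimension at most $1$. So there is an exact sequence
\[
0 \to P_1 \to P_0 \to Y \to 0
\]
with $P_0$ and $P_1$ projective $A'$-modules. It follows that the $A$-modules
\[
M := A e_n \oplus P_1 \qquad \text{and} \qquad M' := (A e_n / J e_n) \oplus P_0
\]
have the same dimension vector $\bd$.

The points $L \in \rep (A, \bd)$ with $e' L \cong P_0$ form an open set, because the orbit of the projective $A'$-module $P_0$ is open. This set is nonempty, as it contains the orbit of $M'$. The orbit of the projective module $M$ is open too. By irreducibility the two sets meet. Hence $Y \oplus P_1 = e' M \cong P_0$, and $Y$ is projective.

Since $J$ is flat, the multiplication identifies $J^k \otimes_A J$ with $J^{k + 1}$. Thus
\[
J^k / J^{k + 1} \cong (J^{k - 1} / J^k) \otimes_A J \cong (J^{k - 1} / J^k) \otimes_S B,
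\]
and the second claim follows.
\end{proof}

\begin{step} \label{step path}
There are no vertices $i < j < k$ such that both $i < j$ and $j < k$ are special.
\end{step}

\begin{proof}[Proof of Step~\ref{step path}]
Suppose that such vertices exist. Passing to $A^{\{ i, j, k \}}$, we may assume that $n = 3$ and $(i, j, k) = (1, 2, 3)$. Put $m := m_2$. By Lemma~\ref{lem special},
\[
e_1 A e_2 = \Gamma \oplus F \qquad \text{and} \qquad e_2 A e_3 = \Gamma' \oplus F'.
\]
Let $\alpha$ and $\beta$ be the generators of $\Gamma$ and $\Gamma'$, and let $p, q \in \{ 1, m - 1 \}$ be the corresponding integers. There may be arrows from $3$ to $1$, and we make no assumption on the relations involving them.

We first remove the free summands. By Step~\ref{step proj}, $J^2 \cong B_{12} \otimes_{A_2} B_{23}$. So $J^2 = \Gamma \Gamma' \oplus F''$, where
\[
F'' := F B_{23} + B_{12} F' \cong (F \otimes_{A_2} B_{23}) \oplus (\Gamma \otimes_{A_2} F').
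\]
The bimodule $F''$ is free by~\eqref{eq tensor}, hence injective. Thus the projection $J^2 \to F''$ extends to a bimodule map $e_1 A e_3 \to F''$. Its kernel $D$ contains $\Gamma \Gamma'$, and $e_1 A e_3 = D \oplus F''$. Now $A$ is the direct sum of the subalgebra
\[
C := S \oplus \Gamma \oplus \Gamma' \oplus D
\]
and the ideal $F \oplus F' \oplus F''$. By Lemma~\ref{lem inherit}, $C$ is geometrically irreducible.

Fix a generator $\vep$ of $\rad A_2$, and put
\begin{gather*}
\ov{D} := D / ((\rad A_1) D + D (\rad A_3)),
\\
L := \{ f \in K[X] \mid \alpha f (\vep) \beta \text{ vanishes in } \ov{D} \}.
\end{gather*}
The radicals of $A_1$ and $A_3$ annihilate every $C$-module of dimension vector $(1, d, 1)$. By Lemma~\ref{lem special}, such a module is given by the following data:
\begin{itemize}
\item a $(d \times d)$-matrix $T$, a row vector $u$ and a column vector $v$, which describe the actions of $\vep$, $\alpha$ and $\beta$, and satisfy $T^m = 0$, $u T^p = 0$ and $T^q v = 0$;
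\item a linear form on $\ov{D}$ sending $\alpha f (\vep) \beta$ to $u f (T) v$ for all $f \in K[X]$.
\end{itemize}
Such a form exists if and only if $u f (T) v = 0$ for all $f \in L$. Hence the variety
\[
\cT_d := \{ (T, u, v) \mid T^m = 0, \ u T^p = 0, \ T^q v = 0, \ u f (T) v = 0 \text{ for } f \in L \}
\]
is an image of $\rep (C, (1, d, 1))$, and so it is irreducible for every $d$.

Put $r := \min \{ p, q \}$. The subspace $L$ contains $X^r K[X]$. Let $t \leq r$ be the largest integer with $L \subseteq X^t K[X]$. In each of the two possible cases we find two disjoint nonempty open subsets of some $\cT_d$, which is a contradiction.

(1) Let $t < r$, and take $d := t + 1$. Then $T^{t + 1} = 0$ for each nilpotent $T$, so $\cT_d$ consists of the triples with $T$ nilpotent and $u T^t v = 0$. The open subsets given by $u T^t \neq 0$ and by $T^t v \neq 0$ are nonempty. They are disjoint, since $T^t$ has rank at most $1$.

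(2) Let $t = r$. Then the equations coming from $L$ follow from the other ones. Put $s := \max \{ p, q \}$ and take $d := s + 1 \leq m$. The open subset given by $T^s \neq 0$ is nonempty (take $u = 0$ and $v = 0$). The open subset given by $u T^{r - 1} v \neq 0$ is also nonempty (take $T$ with $T^r = 0 \neq T^{r - 1}$). If $T^s \neq 0$, then $T$ consists of a single Jordan block. For $s = q$ we get $v \in \Ker T^s = \im T$, hence $u T^{r - 1} v = 0$ because $u T^r = 0$. For $s = p$ the argument is symmetric. So the two subsets are disjoint.
\end{proof}

\begin{step} \label{step tensor}
The algebra $A$ is isomorphic to the tensor algebra $T_S (B)$.
\end{step}

\begin{proof}[Proof of Step~\ref{step tensor}]
By Step~\ref{step path} and~\eqref{eq tensor}, each $B_{ij} \otimes_{A_j} B_{jk}$ is a free bimodule. Using~\eqref{eq tensor} again, we see that $B^{\otimes_S k}$ is a projective $S$-bimodule for all $k \geq 2$. By Step~\ref{step proj}, $J^2$ has a filtration with these factors. So $J^2$ is a projective $S$-bimodule, hence an injective one. Therefore the surjection $J \to B$ has an $S$-bimodule section. This section induces a homomorphism $T_S (B) \to A$, which is bijective by Step~\ref{step proj}.
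\end{proof}

\begin{step} \label{step matching}
Each vertex belongs to at most one special pair.
\end{step}

\begin{proof}[Proof of Step~\ref{step matching}]
Using Step~\ref{step path} and passing to $A^{\mathrm{op}}$ if necessary, we only have to exclude two special pairs $i < j$ and $i < k$ with $j \neq k$. Let $\Gamma \subseteq B_{ij}$ and $\Gamma' \subseteq B_{ik}$ be the summands from Lemma~\ref{lem special}. We may assume that the corresponding integers satisfy $p \leq q < m_i$.

Since $\Gamma \oplus \Gamma'$ is a direct summand of $B$, Step~\ref{step tensor} and Lemma~\ref{lem inherit} show that $C := T_S (\Gamma \oplus \Gamma')$ is geometrically irreducible. For $\bd := (q + 1) \be_i + \be_j + \be_k$ we have
\[
\rep (C, \bd) \cong \{ (T, v, w) \mid T \text{ nilpotent}, \ T^p v = 0, \ T^q w = 0 \},
\]
where $T$ has size $q + 1$, and $v$ and $w$ are column vectors. The open subset given by $T^q \neq 0$ is nonempty, and on it $v, w \in \Ker T^q = \im T$. So it is disjoint from the open subset on which
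\[
v, \ w, \ T w, \ \ldots, \ T^{q - 1} w
\]
form a basis. The latter is nonempty too: take $T$ with Jordan blocks of sizes $1$ and $q$, generated by $v$ and $w$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm main}]
By Step~\ref{step matching}, we can choose one generator $\vep_i$ of each nonzero $\rad A_i$ so that Lemma~\ref{lem special} holds with these generators for all special pairs at once. Let $\Sigma$ consist of the generators $\alpha$ of the summands $\Gamma$. As the remaining arrows take bases of the free summands $F$ and of the free bimodules $B_{ij}$. This presents $T_S (B)$ as a matching algebra, and Step~\ref{step tensor} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor conj}}
By Theorem~\ref{thm main}, we may assume that the algebra is a connected matching algebra. Divide its arrows into blocks as follows. Each $\alpha \in \Sigma$ forms a block together with the loops at its ends, and every other arrow forms a block on its own. Each defining relation involves only one block. So if there are at least two blocks, then the algebra is a gluing of two algebras whose quivers both contain arrows. Hence a minimal algebra has at most one block, and therefore at most two vertices. \qed


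\section{Proof of Theorem~\ref{thm dense}}


A variety with a dense $\GL (\bd)$-orbit is irreducible. By Theorem~\ref{thm main}, we may therefore assume that $A$ is a matching algebra. For $i < j$ put $w_{ij} = w_{ji} := \dim B_{ij}$. An arrow $\alpha$ between $i$ and $j$ contributes $m_i p_\alpha$ to this number if $\alpha \in \Sigma$, and $m_i m_j$ otherwise. Define
\[
q_A (\br) := \sum_i m_i r_i^2 - \sum_{i < j} w_{ij} r_i r_j.
\]
We show that both conditions in Theorem~\ref{thm dense} are equivalent to $q_A$ being positive definite.

\subsection{The quadratic form}
Let $0 \neq \br \in \bbN^n$ and $d_i := m_i r_i$. The locally free modules form an open subset of $\rep (A, \bd)$. It is a vector bundle over the product of the orbits of the modules $A_i^{r_i}$, with fibre $\bigoplus_{i < j} \Hom_{A_i} (B_{ij}^{r_j}, A_i^{r_i})$. Hence its dimension is $\dim \GL (\bd) - q_A (\br)$. If the orbit of $M$ is dense, we get $q_A (\br) = \dim \End_A (M) > 0$. Since $w_{ij} \geq 0$, it follows that $q_A$ is positive definite if all the varieties $\rep (A, \bd)$ have dense orbits.

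\begin{Lem} \label{lem list}
Let $A$ be a connected matching algebra. Then $q_A$ is positive definite if and only if $A$ is one of the algebras listed in Theorem~\ref{thm dense}.
\end{Lem}

\begin{proof}
The integers $c_{ii} := 2$ and $c_{ij} := - w_{ij} / m_i$ form a generalized Cartan matrix with symmetrizer $(m_i)$. The form $q_A$ is positive definite if and only if this matrix is of Dynkin type. This holds for the listed algebras.

Conversely, let $q_A$ be positive definite, so that $w_{ij}^2 < 4 m_i m_j$. If an arrow outside $\Sigma$ joins $i$ and $j$, then this inequality shows that $m_i m_j \leq 3$ and that there is no other arrow between $i$ and $j$. If $\alpha \in \Sigma$ joins $i$ and $j$, then it gives $p_\alpha = 1$. Thus the ends of a multiple edge of the Dynkin diagram have labels $\{ m_i, m_j \}$ equal to $\{ 1, 2 \}$ or $\{ 1, 3 \}$. The ends of a simple edge have equal labels. If these labels exceed $1$, then the edge comes from $\Sigma$, so no two such edges meet. Inspection of the Dynkin diagrams now gives the list.
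\end{proof}

\subsection{Reflections}
It remains to show that $\rep (A, \bd)$ has a dense orbit whenever $A$ is a matching algebra, not necessarily connected, with $q_A$ positive definite. We use the reflections of Bernstein, Gelfand and Ponomarev~\cite{BGP}, in the version of~\cite{GLS}.

By Lemma~\ref{lem list}, the quiver without its loops is a disjoint union of trees, and $p_\alpha = 1$ for all $\alpha \in \Sigma$. After changing the signs of some loops, the relations for $\alpha \in \Sigma$ read $\vep_i \alpha = \alpha \vep_j$. The class of algebras under consideration is closed under deleting vertices and reversing arrows. All their varieties of representations are irreducible by Theorem~\ref{thm main}. We argue by induction on the number $n$ of vertices, the case $n = 0$ being trivial.

Let $i$ be a sink of the quiver without its loops. Let $A'$ be obtained from $A$ by deleting $i$, and let $\sigma_i A$ be obtained by reversing the arrows ending at $i$. For an $A'$-module $M'$ define the $A_i$-module
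\[
R (M') := \bigoplus_{\alpha \colon j \to i, \ j \neq i} R_\alpha, \qquad R_\alpha :=
\begin{cases}
e_j M' & \text{if $\alpha \in \Sigma$},
\\
A_i \otimes_K e_j M' & \text{otherwise}.
\end{cases}
\]
An $A$-module is the same as a triple $(M', U, \varphi)$, where $U$ is an $A_i$-module and $\varphi \colon R (M') \to U$ is a homomorphism. Since $A_i \cong \Hom_K (A_i, K)$, a $\sigma_i A$-module is the same as a triple $(M', U', \psi)$ with $\psi \colon U' \to R (M')$.

Fix $\bd$, and let $\bd'$ be its restriction to $A'$. For $M' \in \rep (A', \bd')$ the module $R (M')$ has dimension $\rho := \sum_{j \neq i} w_{ij} d_j / m_j$. Let $s_i (\bd)$ be obtained from $\bd$ by replacing $d_i$ with $\rho - d_i$.

\begin{Lem} \label{lem negative}
If $\rho < d_i$, then $\rep (A, \bd)$ has a dense orbit.
\end{Lem}

\begin{proof}
By induction, $\rep (A', \bd')$ has a dense orbit, say that of $M'$. Then each $e_j M'$ has a dense orbit in $\rep (A_j, d_j)$. At most one arrow of $\Sigma$ ends at $i$, so $R (M')$ has at most one non-free indecomposable summand. Let $U$ be a module with a dense orbit in $\rep (A_i, d_i)$.

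Consider the following three conditions on a triple in $\rep (A, \bd)$: the first entry is isomorphic to $M'$; the second entry is isomorphic to $U$; the third entry is injective. Each of them defines a nonempty open subset. So their intersection is dense. By Lemma~\ref{lem mono} it is a finite union of orbits, and one of these orbits is dense.
\end{proof}

\begin{Lem} \label{lem reflect}
If $\rho \geq d_i$ and $\rep (\sigma_i A, s_i (\bd))$ has a dense orbit, then so does $\rep (A, \bd)$.
\end{Lem}

\begin{proof}
Let $\cV$ be the variety of tuples $(M', U', U, \psi, \varphi)$ with $M' \in \rep (A', \bd')$, $U' \in \rep (A_i, \rho - d_i)$ and $U \in \rep (A_i, d_i)$, such that
\[
0 \to U' \xrightarrow{\psi} R (M') \xrightarrow{\varphi} U \to 0
\]
is an exact sequence of $A_i$-modules. It is nonempty, because $R (M')$ has submodules of every dimension up to $\rho$. The variety $\cV$ is a principal $\GL_{d_i} (K)$-bundle over the open subset of $\rep (\sigma_i A, s_i (\bd))$ where $\psi$ is injective. It is also a principal $\GL_{\rho - d_i} (K)$-bundle over the open subset of $\rep (A, \bd)$ where $\varphi$ is surjective.

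The dense orbit in $\rep (\sigma_i A, s_i (\bd))$ is open and lies in the first of these subsets. Its preimage in $\cV$ is an open orbit of $\GL (\bd) \times \GL_{\rho - d_i} (K)$. The image of this preimage in the irreducible variety $\rep (A, \bd)$ is an open, hence dense, orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm dense}}
We may assume $\bd \neq 0$. With the numbering of Subsection~\ref{sub bimodules}, the vertex $i$ is a sink for $\sigma_{i - 1} \cdots \sigma_1 A$, and $\sigma_n \cdots \sigma_1 A = A$. In the coordinates $r_j = d_j / m_j$, the maps $s_i$ are the simple reflections of the finite Weyl group of $q_A$. Hence the Coxeter element $c := s_n \cdots s_1$ has finite order $t$ and no nonzero fixed vector. It follows that $\sum_{k = 0}^{t - 1} c^k (\bd) = 0$, so some $c^k (\bd)$ has a negative entry.

Apply $s_1, \ldots, s_n, s_1, \ldots$ successively to $\bd$, and the corresponding $\sigma_i$ to $A$. Stop just before a negative entry appears for the first time. At that stage there is a dense orbit by Lemma~\ref{lem negative}. Repeated use of Lemma~\ref{lem reflect} then gives a dense orbit in $\rep (A, \bd)$. \qed

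\bibsection

\begin{biblist}

\bib{BGP}{article}{
   author={Bernstein, I. N.},
   author={Gelfand, I. M.},
   author={Ponomarev, V. A.},
   title={Coxeter functors and Gabriel's theorem},
   journal={Russian Math. Surveys},
   volume={28},
   date={1973},
   number={2},
   pages={17--32},
}

\bib{Birkhoff}{article}{
   author={Birkhoff, G.},
   title={Subgroups of abelian groups},
   journal={Proc. Lond. Math. Soc. (2)},
   volume={38},
   date={1935},
   pages={385--401},
}

\bib{B}{article}{
   author={Bobi\'nski, G.},
   title={Algebras with irreducible module varieties III: Birkhoff varieties},
   eprint={arXiv:1810.12391},
}

\bib{BS1}{article}{
   author={Bobi\'nski, G.},
   author={Schr\"oer, J.},
   title={Algebras with irreducible module varieties I},
   eprint={arXiv:1709.05841},
}

\bib{BS2}{article}{
   author={Bobi\'nski, G.},
   author={Schr\"oer, J.},
   title={Algebras with irreducible module varieties II: Two vertex case},
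   eprint={arXiv:1801.03677},
}

\bib{BZ}{article}{
   author={Bobi\'nski, G.},
   author={Zwara, G.},
   title={Two vertex geometrically irreducible algebras},
   eprint={arXiv:2311.06173},
}

\bib{Bongartz}{article}{
   author={Bongartz, K.},
   title={A geometric version of the Morita equivalence},
   journal={J. Algebra},
   volume={139},
   date={1991},
   pages={159--171},
}

\bib{CKW}{article}{
   author={Chindris, C.},
   author={Kinser, R.},
   author={Weyman, J.},
   title={Module varieties and representation type of finite-dimensional algebras},
   journal={Int. Math. Res. Not. IMRN},
   date={2015},
   pages={631--650},
}

\bib{GLS}{article}{
   author={Geiss, Ch.},
   author={Leclerc, B.},
   author={Schr\"oer, J.},
   title={Quivers with relations for symmetrizable Cartan matrices I: Foundations},
   journal={Invent. Math.},
   volume={209},
   date={2017},
   pages={61--158},
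}

\bib{Gerstenhaber}{article}{
   author={Gerstenhaber, M.},
   title={On dominance and varieties of commuting matrices},
   journal={Ann. of Math. (2)},
   volume={73},
   date={1961},
   pages={324--348},
}

\bib{RS}{article}{
   author={Ringel, C. M.},
   author={Schmidmeier, M.},
   title={Invariant subspaces of nilpotent linear operators. I},
   journal={J. Reine Angew. Math.},
   volume={614},
   date={2008},
   pages={1--52},
}

\end{biblist}

\end{document}
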